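\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Cn}{\mathbb C^n}
\newcommand{\B}{\mathbb B^n}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\Delta}
\newcommand{\om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\z}{\zeta}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Squeezing constants of convex domains]{On the universal squeezing and Fridman \\ constants of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa_n$ and $\eta_n$ be the best lower bounds for the
squeezing function and the Fridman invariant that hold on all convex
domains in $\Cn$ without complex lines. Bharali and Nikolov asked
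for the value of $\kappa_n$. We prove that $\kappa_n$ is smaller
than the polydisc value $1/\sqrt n$ for every $n\ge 2$, and that
$\limsup \sqrt n\,\kappa_n\le 1/2$. For the Fridman invariant we
obtain the sharp asymptotic formula $\sqrt n\,\eta_n\to 1/2$.
\vspace{1mm}

The examples that give the factor $1/2$ are domains of polynomials
whose exponents form an almost multiplicatively invariant set.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The squeezing function \cite{dgz} and the Fridman invariant
\cite{fri} measure how far the Riemann mapping theorem fails for a
domain in $\Cn$, as seen from a given point. Lower bounds for the
squeezing function are useful because they imply that the classical
invariant metrics are comparable \cite{lsy, ye}.

We are concerned with how small these invariants can be on a convex
domain. The linear version of the question is answered by John's
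theorem: a bounded balanced convex domain lies between an ellipsoid
and its dilate by $\sqrt n$, and the polydisc is a worst case. Is
the polydisc still a worst case when all convex domains and all
holomorphic embeddings are allowed?

Here are the definitions. Let $k_D$ be the Kobayashi distance of a
domain $D\subset \Cn$ and put
$B_D(p,t)=\{z\in D: \tanh k_D(p,z)<t\}$. The {\it squeezing
function} $s_D(p)$ is the supremum of the numbers $t$ for which some
injective holomorphic map $f:D\to\B$ satisfies $f(p)=0$ and
$f(D)\supset t\B$. The {\it Fridman invariant} $h_D(p)$, normalized
as in \cite{nv}, is the supremum of the numbers $t<1$ for which some
injective holomorphic map $g:\B\to D$ satisfies
$g(\B)\supset B_D(p,t)$. Let $\mathcal C_n$ be the class of convex
domains in $\Cn$ that contain no complex line, and set
$$\kappa_n=\inf_{D\in\mathcal C_n}\ \inf_{p\in D}s_D(p),\qquad
\eta_n=\inf_{D\in\mathcal C_n}\ \inf_{p\in D}h_D(p).$$
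Since $s_D\le h_D$, we have $\kappa_n\le\eta_n$.

That $\kappa_n>0$ goes back to the affine rescaling method of
Frankel \cite{fra}; see also Kim and Zhang \cite{kz} and Nikolov and
Andreev \cite{na}. Bharali and Nikolov \cite{bn} found the explicit
bound
$$\kappa_n\ge \frac{1}{\sqrt n\,(2c_n+1)},\qquad c_n=\sqrt{(4^n-1)/3},$$
and in Section 4 of their paper they posed the problem of computing
$\kappa_n$.

In the other direction, the squeezing function of the polydisc is
$1/\sqrt n$ by a theorem of Alexander \cite{al}. We know of no
better upper bound for $\kappa_n$ in the literature, and the usual
examples cannot give one. Indeed, $s_D\ge 1/\sqrt n$ at the centre
of any bounded balanced convex domain, and hence everywhere on a
bounded symmetric domain. For a domain that is not balanced, the
Schwarz lemma no longer reduces the problem to linear maps, and an
upper bound has to take every nonlinear embedding into account.

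Our main theorem says that the polydisc is not a worst case in any
dimension $n\ge2$, and that asymptotically one loses at least a
factor of two. For the Fridman invariant the loss is exactly two.

\begin{thm}\label{main}
{\rm (i)} The infimum $\eta_n$ is attained, it satisfies
$\eta_n\ge 1/(2\sqrt n+1)$, and
$$\lim_{n\to\infty}\sqrt n\,\eta_n=\frac12 .$$

{\rm (ii)} $\limsup_{n\to\infty}\sqrt n\,\kappa_n\le 1/2$.
\vspace{1mm}

{\rm (iii)} $\kappa_n<1/\sqrt n$ for every $n\ge2$.
\end{thm}

Irregularity of the boundary plays no part in this. The upper bounds
also hold if the infima are taken over bounded strongly convex
domains with smooth boundary (Lemma \ref{smooth}).

The theorem settles the problem of Bharali and Nikolov
asymptotically for the Fridman invariant. For the squeezing function
it rules out the value suggested by John's theorem, but it does not
compute $\kappa_n$, since we prove no matching lower bound. We do
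show that our examples cannot give a constant below $1/2$
(Proposition \ref{exact}).

Let us describe the proof. A half-plane at distance $1$ from the
origin has conformal radius $2$. We construct domains $\om_n$ that
contain the unit ball of the $\ell^1$-norm and have many points of
contact with it, but whose Kobayashi metric is almost that of such a
half-plane in most coordinate directions. This forces an embedded
ball that covers $B_{\om_n}(0,t)$ to have a derivative of size about
$2t$. In one variable the Cayley transform bends a disc of this size
back into the half-plane. The main work is to show that no such
bending is possible in $\om_n$. We test the embedding at a random
point made of about $n$ independent pieces, each of size
$n^{-1/2}$. Averaging separates the pieces, and at this small scale
the nonlinear terms are negligible even after they are added up.
Part (iii) needs a different argument, in which one coordinate disc
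of the $\ell^1$-ball is replaced by a polygon with many sides.

\section{Preliminaries}
\subsection{The two invariants}
We normalize the Kobayashi distance so that
$\tanh k_\D(0,\z)=|\z|$ on the unit disc $\D$. The following facts
are standard.
\begin{itemize}
\item Both $s_D$ and $h_D$ are biholomorphic invariants. In the
definition of $h_D(p)$ we may require $g(0)=p$, by composing with an
automorphism of $\B$.

\item We have $s_D\le h_D$ \cite{nv}. Indeed, if $f$ and $t$ are as
in the definition of $s_D(p)$, then $f(B_D(p,t))\subset t\B$, and
one can take $g(w)=f^{-1}(tw)$.

\item If $D\in\mathcal C_n$ and $t<1$, then $B_D(p,t)$ is connected
and relatively compact in $D$.
\end{itemize}

The next lemma allows us to work with non-smooth examples. For $s_D$
it is a form of the stability property in \cite{dgz2}.

\begin{lem}\label{smooth}
Let $D$ be a bounded convex domain containing $0$. Let $D_j$ be
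domains with $(1-\ep_j)D\subset D_j\subset D$, where $\ep_j\to0$.
Then
$$\limsup_{j\to\infty}s_{D_j}(0)\le s_D(0),\qquad
\limsup_{j\to\infty}h_{D_j}(0)\le h_D(0).$$
The $D_j$ can be chosen strongly convex with smooth boundary.
\end{lem}
\begin{proof}
Fix $0<t'<t<1$. Suppose that $f:D_j\to\B$ is injective and
holomorphic, with $f(0)=0$ and $f(D_j)\supset t\B$. Then
$f^{-1}(t'\B)\subset B_D(0,t'/t)$, and this set lies in
$(1-\ep_j)D$ if $j$ is large. Restricting $f$ to $(1-\ep_j)D$ gives
$s_D(0)\ge t'$. Also, for large $j$,
$$B_{D_j}(0,t)\supset(1-\ep_j)B_D(0,t)\supset B_D(0,t'),$$
so $h_{D_j}(0)>t$ implies $h_D(0)\ge t'$. The last assertion is the
usual approximation theorem for convex bodies.
\end{proof}

\subsection{Convexity}
We use two results from the literature. For complex scalars in the
first, see \cite{tj}.

\begin{thm}[{\bf F. John} \cite{jo}]\label{john}
Let $\|\cdot\|$ be a complex norm on $\Cn$. After a complex linear
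change of coordinates, $\|z\|\le|z|\le\sqrt n\,\|z\|$ for all $z$.
\end{thm}

\begin{thm}[{\bf S. Frankel} \cite{fra}; for (2) see
{\bf A. Zimmer} \cite{zi}]\label{frankel}
Let $D_j\in\mathcal C_n$ and $p_j\in D_j$.

{\rm (1)} There are complex affine automorphisms $A_j$ with
$A_jp_j=0$ such that a subsequence of $A_jD_j$ converges, in the
local Hausdorff topology, to a domain $D\in\mathcal C_n$ containing
$0$.

{\rm (2)} Along this subsequence, every compact subset of $D$
eventually lies in $A_jD_j$, and $k_{A_jD_j}\to k_D$ uniformly on
compact subsets of $D\times D$.
\end{thm}

We also need the Fej\'er kernel
$F_\nu(\theta)=\sum_{|k|\le\nu}\bigl(1-\frac{|k|}{\nu+1}\bigr)e^{ik\theta}$,
which is nonnegative and has mean $1$. It enters in two ways. First,
the polynomial
$$q(\z)=-2\sum_{k=1}^{\nu}\Bigl(1-\frac{k}{\nu+1}\Bigr)(-\z)^k$$
satisfies $1-\re q(e^{i\theta})=F_\nu(\theta+\pi)$. Hence
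\begin{equation}\label{q}
\re q<1\ \text{ on }\D,\qquad q(0)=0,\qquad
q'(0)=\beta:=\frac{2\nu}{\nu+1}.
\end{equation}
Second, let $g=\sum_{k\ge1}g_k$ be the homogeneous expansion of a
holomorphic map from $\B$ into a convex domain $D$ with $g(0)=0$.
Then the polynomial map
\begin{equation}\label{G}
G=\sum_{k=1}^{\nu}\Bigl(1-\frac{k}{\nu+1}\Bigr)g_k
\end{equation}
also sends $\B$ into $D$, because $G(w)$ is the average of
$g(e^{i\theta}w)$ with weight $F_\nu(\theta)$.

\subsection{Notation} \hfill

$\circ$ \ $\D$ is the unit disc, $\T$ the unit circle and $\B$ the
Euclidean unit ball.

$\circ$ \ $|z|$ is the Euclidean norm, $\langle\cdot,\cdot\rangle$
the Hermitian product, and $\|z\|_1$ the sum of the moduli of the
coordinates of $z$.

$\circ$ \ $\|S\|_{op}$ and $\|S\|_{HS}$ are the Euclidean operator
norm and the Hilbert--Schmidt norm of a linear map $S$.

$\circ$ \ For a holomorphic map $g$, $g_k$ is its homogeneous part
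of degree $k$ at $0$, and $g^j$ is its $j$-th component.

$\circ$ \ $\E$ and $\mathbb P$ denote expectation and probability.

\subsection{A lower bound for the Fridman invariant}
We combine John's theorem with the Cayley transforms of supporting
half-spaces, which are also used in \cite{bn}.

\begin{lem}\label{lower}
If $D\in\mathcal C_n$ and $p\in D$, then $h_D(p)\ge1/(2\sqrt n+1)$.
\end{lem}
\begin{proof}
Assume $p=0$. Let $\Xi$ be the set of complex linear functionals
$\xi$ with $\re\xi<1$ on $D$. By the separation theorem, $z\in D$ if
and only if $\re\xi(z)<1$ for all $\xi\in\Xi$. Put
$\|z\|=\sup_{\xi\in\Xi}|\xi(z)|$. This is finite because $D$
contains a ball about $0$, and it is a norm because $\|z\|=0$
implies $\C z\subset D$. Choose coordinates as in Theorem
\ref{john}. Then $\B\subset D$.

For each $\xi\in\Xi$, the function $\xi/(2-\xi)$ maps $D$ into $\D$
and vanishes at $0$. So if $\tau=\tanh k_D(0,z)$, then
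$|\xi(z)|\le2\tau/(1-\tau)$. Therefore
$|z|\le2\sqrt n\,\tau/(1-\tau)$, which is less than $1$ when
$\tau<1/(2\sqrt n+1)$. We can thus take $g$ to be the inclusion of
$\B$ in $D$.
\end{proof}

\begin{lem}\label{att}
There is a domain $D\in\mathcal C_n$ with $0\in D$ and
$h_D(0)=\eta_n$.
\end{lem}
\begin{proof}
Rescale a minimizing sequence by Theorem \ref{frankel}. We obtain
$D_j\to D$ with $h_{D_j}(0)\to\eta_n$. Let $t<t'<t''<h_D(0)$ and let
$g:\B\to D$ be an embedding whose image contains $B_D(0,t'')$. For
some $\rho<1$ we have $g(\rho\B)\supset B_D(0,t')$, and
$g(\rho\B)\subset D_j$ for large $j$. For large $j$ the connected
set $B_{D_j}(0,t)$ misses the compact set $\partial B_D(0,t')$, by
the convergence of the distances. It is therefore contained in
$B_D(0,t')$. Hence $h_{D_j}(0)\ge t$, and so $\eta_n\ge h_D(0)$.
\end{proof}

\section{Balls in domains of polynomials}
Throughout this section $\nu\ge2$ is an integer and $\La$ is a
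finite set of positive integers. Put
$$\La'=\{\la\in\La:\ 2\la,3\la,\dots,\nu\la\in\La\},\qquad
d=\#\La,\qquad d'=\#\La',$$
and assume that $d'\ge1$. The usual F\o lner sets of the
multiplicative semigroup of positive integers make $d'/d$ close to
$1$.

\begin{lem}\label{folner}
For every $\nu$ and every $\ep>0$, one can choose $\La$ with
$d'/d>1-\ep$.
\end{lem}
\begin{proof}
Let $p_1,\dots,p_l$ be the primes not exceeding $\nu$. For
$M>\nu$, let $\La$ consist of the numbers
$p_1^{a_1}\cdots p_l^{a_l}$ with $0\le a_i<M$. Such a number lies in
$\La'$ if all $a_i<M-\nu$. Hence $d'/d\ge(1-\nu/M)^l$, and we take
$M$ large.
\end{proof}

Identify $x\in\C^\La$ with the polynomial
$x(u)=\sum_{\la\in\La}x_\la u^\la$, and let
$$\mu(x)=\max_{u\in\T}\re x(u).$$
This function is convex and positively homogeneous, and
$\mu(x)\le\|x\|_1$. The function $\mu(x)-\re x$ on $\T$ is
nonnegative, has mean $\mu(x)$, and has $\la$-th Fourier coefficient
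$-x_\la/2$. This gives Carath\'eodory's inequality
$|x_\la|\le2\mu(x)$.

For $n\ge d$ let $m=\lfloor n/d\rfloor$. Write a point of $\Cn$ as
$z=(z_1,\dots,z_m,z')$, with blocks $z_j\in\C^\La$ and
$z'\in\C^{n-md}$. Let $\pi_j$ be the coordinate projection onto the
$j$-th block and let $e_{j,\la}$ be the standard basis vectors of
that block. Our domain is
$$\om_n=\Bigl\{z\in\Cn:\ \sum_{j=1}^m\mu(z_j)+\|z'\|_1<1\Bigr\}.$$
It is convex, and
\begin{equation}\label{incl}
\{\|z\|_1<1\}\subset\om_n\subset\{\|z\|_1<2d\}.
\end{equation}
For $u=(u_1,\dots,u_m)\in\T^m$, the linear functional
$\ell_u(z)=\sum_jz_j(u_j)$ satisfies
\begin{equation}\label{ell}
\re\ell_u<1\ \text{ on }\om_n,\qquad|\ell_u(z)|\le\|z\|_1\ \text{ on }\Cn.
\end{equation}

Error terms will be added up over the blocks by means of the
following standard Gaussian estimate.

\begin{lem}\label{rows}
Let $U:\Cn\to\Cn$ be linear with $\|Uv\|_1\le c|v|$ for all $v$.
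Then for any $x_1,\dots,x_m\in\Cn$,
$$\sum_{j=1}^m\|\pi_jUx_j\|_1\le2c\sqrt n\,\max_j|x_j|.$$
\end{lem}
\begin{proof}
Let $\gamma_1,\dots,\gamma_n$ be the Euclidean norms of the rows of
$U$. The left side is at most $(\sum_a\gamma_a)\max_j|x_j|$. If $v$
has independent standard complex Gaussian coordinates, then
$$\frac{\sqrt\pi}{2}\sum_a\gamma_a=\E\|Uv\|_1\le c\,\E|v|\le c\sqrt n.$$
The lemma follows.
\end{proof}

\begin{prop}\label{upper}
For fixed $\nu$ and $\La$,
$$\limsup_{n\to\infty}\sqrt n\;h_{\om_n}(0)\le
\frac12\Bigl(1+\frac1\nu\Bigr)^2\sqrt{\frac d{d'}}.$$
\end{prop}
\begin{proof}
Fix $\sigma\in(0,1)$. The letter $C$ will denote constants that
depend only on $\nu$, $\La$ and $\sigma$. Let $n$ be large and put
$$N=md',\qquad r=\lfloor n^{1/4}\rfloor.$$
Let $g:\B\to\om_n$ be an injective holomorphic map with $g(0)=0$ and
$g(\B)\supset B_{\om_n}(0,t)$, where $0<t<1$. Let $f=g^{-1}$,
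$A=g_1$ and $L=f_1=A^{-1}$.
\vspace{2mm}

{\it Step 1: Bounds on the Taylor coefficients.}
By (\ref{incl}) and the Cauchy estimates,
\begin{equation}\label{gk}
\|g_k(w)\|_1\le2d\,|w|^k\qquad(w\in\Cn,\ k\ge1).
\end{equation}
Let $H$ be the symmetric bilinear map with $H(w,w)=g_2(w)$. Applying
the identity $4H(v,v')=g_2(v+v')-g_2(v-v')$ to unit vectors gives
\begin{equation}\label{H}
\|H(v,v')\|_1\le2d\,|v|\,|v'|.
\end{equation}
By (\ref{incl}), $\tanh k_{\om_n}(0,z)\le\|z\|_1$ whenever
$\|z\|_1<1$. So $f$ is defined on $\{\|z\|_1<t\}$ and maps this set
into $\B$. The Cauchy estimates and the second order terms of
$g\circ f=\mathrm{id}$ give, for all $z\in\Cn$,
\begin{equation}\label{f2}
|f_2(z)|\le\|z\|_1^2/t^2,\qquad g_2(Lz)=-Af_2(z).
\end{equation}

Now let $\la\in\La'$ and $1\le j\le m$. For $\z\in\D$, the
polynomial $u\mapsto q(\z u^\la)$ involves only the exponents
$\la,2\la,\dots,\nu\la$, so it belongs to $\C^\La$. Let $\chi(\z)$
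be the point of $\Cn$ with this polynomial as its $j$-th block and
all other coordinates zero. By (\ref{q}), $\chi$ is a holomorphic
disc in $\om_n$ with $\chi(0)=0$ and $\chi'(0)=\beta e_{j,\la}$. The
map $\z\mapsto f(\chi(t\z))$ sends $\D$ into $\B$, so the Schwarz
lemma yields
\begin{equation}\label{col}
|Le_{j,\la}|\le\frac1{\beta t}\qquad(\la\in\La').
\end{equation}
\vspace{0mm}

{\it Step 2: A random point that usually lies in $\B$.}
Let $V$ be the span of the $N$ vectors $e_{j,\la}$ with
$\la\in\La'$, and define
$$R=\frac{\beta t}{\sqrt N}\,L|_V:V\to\Cn.$$
By (\ref{col}), the columns of $R$ have norm at most $N^{-1/2}$.
Hence $\|R\|_{HS}\le1$. To obtain concentration we remove the
largest singular values of $R$. Let $v_1,\dots,v_r$ be orthonormal
eigenvectors of $RR^*$ for its $r$ largest eigenvalues, let $Q$ be
the orthogonal projection onto their span, and put $S=(I-Q)R$. The
eigenvalues of $RR^*$ have sum at most $1$, so
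\begin{equation}\label{S}
\|S\|_{HS}\le1,\qquad\|S\|_{op}^2\le1/r,\qquad\|S^*S\|_{HS}^2\le1/r.
\end{equation}

Let $u$ be uniformly distributed on $\T^m$. Define
$$y_j=\sum_{\la\in\La'}\bar u_j^{\,\la}e_{j,\la},\qquad
a_j=\sigma Ry_j,\qquad b_j=Qa_j,\qquad w_j=a_j-b_j=\sigma Sy_j,$$
and let $w=w_1+\dots+w_m$. The vectors $w_j\in\Cn$ are independent
and have mean zero. Moreover
\begin{equation}\label{small}
|a_j|,\ |b_j|,\ |w_j|\le d'/\sqrt N\le C/\sqrt n.
\end{equation}
We claim that
\begin{equation}\label{conc}
\mathbb P(|w|\ge1)\le C/r,\qquad\E|w|^{2\nu}\le C.
\end{equation}
Write $|w|^2=X+Y$, where $X=\sum_j|w_j|^2$ and
$$Y=\sigma^2\sum_{i\ne j}\ \sum_{\la,\la'\in\La'}
\bar u_i^{\,\la}u_j^{\la'}\langle Se_{i,\la},Se_{j,\la'}\rangle.$$
We have $\E X=\sigma^2\|S\|_{HS}^2\le\sigma^2$. By independence and
(\ref{small}), the variance of $X$ is at most $C/n$. The characters
of $\T^m$ that occur in $Y$ are nontrivial and pairwise distinct, so
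$\E Y=0$ and $\E|Y|^2\le\|S^*S\|_{HS}^2\le1/r$. Since $\sigma<1$,
Chebyshev's inequality gives the first part of (\ref{conc}).

For the second part, expand $|w|^{2\nu}$ as a sum of products
$\langle w_{i_1},w_{j_1}\rangle\cdots\langle w_{i_\nu},w_{j_\nu}\rangle$.
A product in which some index occurs exactly once has expectation
zero. There are at most $Cm^\nu$ other products, and each has
modulus at most $Cn^{-\nu}$ by (\ref{small}). This proves the claim.
\vspace{2mm}

{\it Step 3: Separating the blocks.}
Let $G$ be the Fej\'er mean (\ref{G}) of $g$. If $|w|<1$, then
$G(w)\in\om_n$ and so $\re\ell_u(G(w))<1$. In all cases
$|\ell_u(G(w))|\le C(1+|w|^\nu)$, by (\ref{ell}) and (\ref{gk}). The
Cauchy--Schwarz inequality and (\ref{conc}) now give
$$\re\E\,\ell_u(G(w))\le1+Cr^{-1/2}.$$

We have $\ell_u=\sum_j\ell_u\circ\pi_j$, and the functional
$\ell_u\circ\pi_j$ depends only on $u_j$. Also, $G(w)$ is a
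polynomial in $\bar u_1,\dots,\bar u_m$, and each $w_i$ is a
polynomial in $\bar u_i$ without constant term. Integrating $G(w)$
over all the $u_i$ with $i\ne j$ therefore gives $G(w_j)$.
Consequently
\begin{equation}\label{sep}
\re\E\sum_{j=1}^m\ell_u\bigl(\pi_jG(w_j)\bigr)\le1+Cr^{-1/2}.
\end{equation}
\vspace{0mm}

{\it Step 4: Only the linear term survives.}
We estimate the sum in (\ref{sep}) degree by degree, for each fixed
$u$. Put $\rho=\sigma\beta t/\sqrt N$, so that $a_j=L(\rho y_j)$.

In degree one, $Aw_j=\rho y_j-Ab_j$ and $\ell_u(\pi_jy_j)=d'$. Since
$b_j=\sum_{i\le r}\langle b_j,v_i\rangle v_i$, it follows from
(\ref{gk}) and (\ref{small}) that
$$\sum_j\|\pi_jAb_j\|_1\le\frac C{\sqrt n}\sum_{i=1}^r\|Av_i\|_1
\le\frac{Cr}{\sqrt n}.$$
Thus
\begin{equation}\label{deg1}
\Bigl|\sum_j\ell_u(\pi_jg_1(w_j))-\rho N\Bigr|\le\frac{Cr}{\sqrt n}.
\end{equation}

In degree two, (\ref{f2}) gives
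$$g_2(w_j)=g_2(a_j)-H(2a_j-b_j,b_j)=-Af_2(\rho y_j)-H(2a_j-b_j,b_j).$$
Again by (\ref{f2}), $|f_2(\rho y_j)|\le(\rho d'/t)^2\le C/n$. So
Lemma \ref{rows}, applied to $A$, shows that
$$\sum_j\|\pi_jAf_2(\rho y_j)\|_1\le C/\sqrt n.$$
By (\ref{H}), Lemma \ref{rows} also applies to each of the maps
$H(\cdot,v_i)$. Together with (\ref{small}) it gives
$\sum_j\|\pi_jH(2a_j-b_j,v_i)\|_1\le C$. Expanding the last argument
$b_j$ in the $v_i$ as before, we get
$$\sum_j\|\pi_jH(2a_j-b_j,b_j)\|_1\le Cr/\sqrt n.$$
Hence
\begin{equation}\label{deg2}
\sum_j|\ell_u(\pi_jg_2(w_j))|\le\frac{Cr}{\sqrt n}.
\end{equation}

In degrees $3\le k\le\nu$, the bounds (\ref{gk}) and (\ref{small})
are enough:
\begin{equation}\label{deg3}
\sum_j|\ell_u(\pi_jg_k(w_j))|\le Cmn^{-3/2}\le\frac C{\sqrt n}.
\end{equation}

Inserting (\ref{deg1}), (\ref{deg2}) and (\ref{deg3}) in
(\ref{sep}), we obtain
$$2\sigma\Bigl(\frac\nu{\nu+1}\Bigr)^2t\sqrt N=\frac\nu{\nu+1}\,\rho N
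\le1+Cn^{-1/8}.$$
The constant does not depend on $g$ or $t$, so the same inequality
holds with $h_{\om_n}(0)$ in place of $t$. Since $N/n\to d'/d$, the
proposition follows on letting $n\to\infty$ and then $\sigma\to1$.
\end{proof}

The next proposition is not needed for Theorem \ref{main}. It shows
that the squeezing function of $\om_n$ at the origin gives no
smaller constant than the Fridman invariant does.

\begin{prop}\label{exact}
There is a constant $C$, depending only on $\La$, such that
$s_{\om_n}(0)\ge1/(2\sqrt n+C)$.
\end{prop}
\begin{proof}
Regard each coordinate of $z'$ as a further block, with the single
exponent $1$. Define $f:\Cn\to\Cn$ by letting the $(j,\la)$
coordinate of $f(z)$ be the coefficient of $u^\la$ in the Taylor
series of $z_j(u)/(2-z_j(u))$. This coefficient is $z_{j,\la}/2$
plus a polynomial, without constant or linear terms, in the
$z_{j,\la'}$ with $\la'<\la$. So $f$ is a triangular polynomial
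automorphism that acts on each block separately. It follows that
$$\|f^{-1}(w)\|_1\le2\|w\|_1+C|w|^2\le(2\sqrt n+C)|w|\qquad(|w|\le1).$$
By (\ref{incl}), $f(\om_n)$ contains the ball of radius
$1/(2\sqrt n+C)$ about $0$.

If $z\in\om_n$, the polynomial $Z=\sum_jz_j(u_j)$, summed over all
blocks, has real part less than $1$ on the closed polydisc. Hence
$|Z/(2-Z)|<1$ there. The coordinates of $f(z)$ are among the Taylor
coefficients of $Z/(2-Z)$, so $|f(z)|<1$ by Parseval's identity.
\end{proof}

\section{The polydisc is never extremal}
We now prove Theorem \ref{main}. Lemmas \ref{lower} and \ref{att}
give the first two assertions of (i). Since
$\eta_n\le h_{\om_n}(0)$, Proposition \ref{upper} and Lemma
\ref{folner} show that
$$\limsup_{n\to\infty}\sqrt n\,\eta_n\le\frac12\Bigl(1+\frac1\nu\Bigr)^2$$
for every $\nu$. This completes the proof of (i), and (ii) follows
from $\kappa_n\le\eta_n$.

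For (iii), fix $n\ge2$. For an integer $M\ge3$ let
$$\mu_M(\z)=\max_{\omega^M=1}\re(\bar\omega\z),\qquad
P_M=\{\z\in\C:\mu_M(\z)<1\}.$$
Thus $P_M$ is a regular $M$-gon circumscribed about $\D$, and
\begin{equation}\label{gauge}
\mu_M(\z)\ge\cos(\pi/M)|\z|,\qquad
\mu_M(\z)=|\z|\ \text{ if }\arg\z\in\tfrac{2\pi}M\mathbb Z.
\end{equation}
The Schwarz--Christoffel map of $\D$ onto $P_M$ is, up to a
rotation, $\z\mapsto R_M\int_0^\z(1-x^M)^{-2/M}dx$. Here $R_M$ is
the conformal radius of $P_M$ at $0$. The point $1$ goes to a
vertex, which has modulus $\sec(\pi/M)$. Evaluating the beta
integral and using
$\log\Gamma(1+x)=-\gamma x+\pi^2x^2/12+O(x^3)$, we find
\begin{equation}\label{RM}
R_M=\frac{\sec(\pi/M)\,\Gamma(1-1/M)}{\Gamma(1+1/M)\,\Gamma(1-2/M)}
=1+\frac{\pi^2}{6M^2}+O(M^{-3}).
\end{equation}
From now on $z_1,\dots,z_n$ are the usual coordinates and
$e_1,\dots,e_n$ is the standard basis. Put
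$$D_M=\{z\in\Cn:\ \mu_M(z_1)+|z_2|+\dots+|z_n|<1\}.$$
This is a convex domain contained in $2\B$. Part (iii) is a
consequence of the following statement.

\begin{prop}
If $M$ is large enough, then $s_{D_M}(0)<1/\sqrt n$.
\end{prop}
\begin{proof}
Suppose that $s_{D_M}(0)\ge1/\sqrt n$ for infinitely many $M$. All
limits below are taken along these $M$, and we pass to subsequences
freely. Put $\rho=1+M^{-3}$. There is an injective holomorphic map
$f:D_M\to\rho\B$ with $f(0)=0$ whose image contains $n^{-1/2}\B$.
Let $g:n^{-1/2}\B\to D_M$ be the restriction of $f^{-1}$. We omit
the dependence on $M$ from the notation.

After composing $f$ with a unitary map, we may assume that
$L=f'(0)$ is Hermitian and positive definite. Let $A=L^{-1}=g'(0)$.
By the Cauchy--Schwarz inequality, the diagonal entries satisfy
$A_{jj}L_{jj}\ge1$. The Schwarz lemma on the coordinate axes gives
$|Le_1|\le\rho/R_M$ and $|Le_j|\le\rho$ for $j\ge2$. Hence
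\begin{equation}\label{diag}
A_{11}\ge R_M/\rho,\qquad A_{jj}\ge1/\rho\quad(j\ge2).
\end{equation}
\vspace{0mm}

{\it Step 1: Reduction to one variable.}
For $|\z|<\sqrt n$ define
$$\phi(\z)=n\,g^1(\z e_1/n),\qquad
\psi(\z)=n-\sum_{j=2}^n\frac{\partial g^j}{\partial w_j}(\z e_1/n).$$
Since $|g|<2$, these functions are bounded on compact subsets of the
disc $\{|\z|<\sqrt n\}$, uniformly in $M$. This disc contains
$\overline\D$ because $n\ge2$. By (\ref{diag}), the real numbers
$\phi'(0)$ and $\psi(0)$ satisfy
\begin{equation}\label{at0}
\phi'(0)=A_{11}\ge R_M/\rho,\qquad\psi(0)\le1+nM^{-3}.
\end{equation}

If $\z\in\D$ and $u_2,\dots,u_n\in\T$, the point
$w=(\z,u_2,\dots,u_n)/n$ lies in $n^{-1/2}\B$. Therefore
$$\mu_M(g^1(w))+\sum_{j=2}^n\re\bigl(\bar u_jg^j(w)\bigr)<1.$$
Average over $u_2,\dots,u_n$, apply Jensen's inequality to the
convex function $\mu_M$, and multiply by $n$. By continuity the
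result holds up to the unit circle:
\begin{equation}\label{one}
\mu_M(\phi(\z))\le\re\psi(\z)\qquad(|\z|\le1).
\end{equation}
\vspace{0mm}

{\it Step 2: The limit as $M\to\infty$.}
The mean of $|\phi|$ over $\T$ is at least $\phi'(0)=A_{11}$.
Integrating (\ref{one}) over $\T$ and using (\ref{gauge}), we get
$\cos(\pi/M)A_{11}\le\psi(0)$. With (\ref{at0}) this shows that
$A_{11}\to1$. Since $1/A_{11}\le L_{11}\le|Le_1|\le\rho/R_M$, it
follows that $Le_1\to e_1$.

Any limit of the maps $\z\mapsto f(\z e_1)$ on $\D$ takes values in
$\overline{\B}$, vanishes at $0$ and has derivative $e_1$ there. By
Parseval's identity it is the map $\z\mapsto\z e_1$. Passing to the
limit in $g(f(\z e_1))=\z e_1$, we see that any limit of the maps
$g$ fixes $\z e_1$ for $|\z|<n^{-1/2}$. Hence $\phi(\z)\to\z$
locally uniformly on $\{|\z|<\sqrt n\}$.

By (\ref{gauge}) and (\ref{one}), any limit $\psi_\infty$ of $\psi$
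has $\re\psi_\infty\ge1$ on $\T$. By (\ref{at0}), $\psi_\infty(0)$
is real and at most $1$. So $\psi_\infty\equiv1$. Both convergences
take place on a neighbourhood of $\T$, and therefore the functions
$$\Phi(\theta)=|\phi(e^{i\theta})|-\re\psi(e^{i\theta})$$
tend to zero in $C^2$.
\vspace{2mm}

{\it Step 3: The contradiction.}
By (\ref{RM}) and (\ref{at0}),
\begin{equation}\label{mean}
\frac1{2\pi}\int_0^{2\pi}\Phi\,d\theta\ge\phi'(0)-\psi(0)
\ge\frac{\pi^2}{6M^2}-O(M^{-3}).
\end{equation}
On the other hand, the derivative of $\arg\phi(e^{i\theta})$ tends
to $1$ uniformly. So for large $M$, the values of $\theta$ with
$\arg\phi(e^{i\theta})\in\frac{2\pi}M\mathbb Z$ divide the circle
into arcs of length at most $4\pi/M$. At the endpoints of these arcs
$\Phi\le0$, by (\ref{gauge}) and (\ref{one}). Comparing $\Phi$ with
its linear interpolant on each arc, we obtain
$$\max\Phi\le\frac18\Bigl(\frac{4\pi}M\Bigr)^2\max|\Phi''|=o(M^{-2}).$$
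This contradicts (\ref{mean}). The proposition is proved, and with
it Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{al} H. Alexander, {\it Extremal holomorphic imbeddings
between the ball and polydisc}, Proc. Amer. Math. Soc. {\bf 68}
(1978), 200--202.

\bibitem{bn} G. Bharali and N. Nikolov, {\it Explicit universal
bounds for squeezing functions of ($\C$-)convex domains},
arXiv:2310.08385.

\bibitem{dgz} F. Deng, Q. Guan and L. Zhang, {\it Some properties of
squeezing functions on bounded domains}, Pacific J. Math. {\bf 257}
(2012), 319--341.

\bibitem{dgz2} F. Deng, Q. Guan and L. Zhang, {\it Properties of
squeezing functions and global transformations of bounded domains},
Trans. Amer. Math. Soc. {\bf 368} (2016), 2679--2696.

\bibitem{fra} S. Frankel, {\it Applications of affine geometry to
geometric function theory in several complex variables, I}, Proc.
Sympos. Pure Math. {\bf 52}, Part 2, Amer. Math. Soc., 1991,
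183--208.

\bibitem{fri} B. L. Fridman, {\it Biholomorphic invariants of a
hyperbolic manifold and some applications}, Trans. Amer. Math. Soc.
{\bf 276} (1983), 685--698.

\bibitem{jo} F. John, {\it Extremum problems with inequalities as
subsidiary conditions}, Studies and Essays Presented to R. Courant,
Interscience, 1948, 187--204.

\bibitem{kz} K.-T. Kim and L. Zhang, {\it On the uniform squeezing
property of bounded convex domains in $\Cn$}, Pacific J. Math.
{\bf 282} (2016), 341--358.

\bibitem{lsy} K. Liu, X. Sun and S.-T. Yau, {\it Canonical metrics
on the moduli space of Riemann surfaces, I}, J. Differential Geom.
{\bf 68} (2004), 571--637.

\bibitem{na} N. Nikolov and L. Andreev, {\it Boundary behavior of
the squeezing functions of $\C$-convex domains and plane domains},
arXiv:1609.02051.

\bibitem{nv} N. Nikolov and K. Verma, {\it On the squeezing function
and Fridman invariants}, arXiv:1810.10739.

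\bibitem{tj} N. Tomczak-Jaegermann, {\it Banach--Mazur Distances and
Finite-Dimensional Operator Ideals}, Longman, 1989.

\bibitem{ye} S.-K. Yeung, {\it Geometry of domains with the uniform
squeezing property}, Adv. Math. {\bf 221} (2009), 547--569.

\bibitem{zi} A. Zimmer, {\it Gromov hyperbolicity and the Kobayashi
metric on convex domains of finite type}, Math. Ann. {\bf 365}
(2016), 1425--1498.

\end{thebibliography}
\end{document}
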